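\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\meta}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sharp curvature estimates of Hopf type for minimal graphs in $\Hy^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every complete minimal graph in $\Hy^2\times\R$, entire or not, satisfies $(1+|\nabla u|^2)|K_{ext}|\le \Gamma(1/4)^8/(64\pi^4)$, with equality only at the center of the ideal Scherk graph. We also find the best bound for this quantity at the center of every sufficiently large geodesic disk.
\end{abstract}

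\section{Introduction}

Heinz~\cite{He} bounded the curvature $K$ of a minimal graph over a Euclidean disk of radius $R$ at the center. Hopf~\cite{Ho} showed that even $W^2|K|$ is bounded there, where $W^2=1+|\nabla u|^2$. Finn and Osserman~\cite{FO} found the best bound, $\pi^2/(2R^2)$, when $W=1$. For arbitrary slope the same bound was proved only recently, by Kalaj and Melentijevi\'c~\cite{KM} for $|K|$ and by Kalaj and Zhu~\cite{KZ} for $W^2|K|$.

In $\Hy^2\times\R$, Espinar, Rodr\'iguez and Rosenberg~\cite{ERR} proved that the absolute extrinsic curvature of an \emph{entire} minimal graph is smaller than that of the ideal Scherk graph at the point with the same normal and principal directions. Their bound is not computed, and their comparison needs the domain of the graph to contain an ideal square. As far as we know it has not been improved. Other estimates in this space, which do not give the best constants considered here, can be found in~\cite{RST,Ka}.

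We improve the theorem of~\cite{ERR} in two directions. First (Theorem~\ref{main1}), we show that its bound depends only on the slope, that it holds for all complete minimal graphs, and that equality at one point characterizes the Scherk graph. We deduce the sharp inequality
\begin{equation}\label{const}
W^2|K_{ext}|\le c_\infty^2=4.789\ldots,\qquad\text{where}\quad c_\infty=\frac{\Gamma(1/4)^4}{8\pi^2}.
\end{equation}
Second (Theorem~\ref{main2}), we obtain a sharp local estimate. Let $c_R$ be the positive principal curvature, at the center, of the Scherk graph over a square inscribed in a geodesic disk of radius $R$. There is $R_0$ such that, for $R\ge R_0$, every minimal graph over this disk satisfies
\[
W^2|K_{ext}|<c_R^2\quad\text{at the center,}
\]
whatever its slope, and $c_R$ cannot be lowered. This is the hyperbolic counterpart of~\cite{KM,KZ} for large disks. We do not compute $R_0$, and we leave the range $R<R_0$ open.

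The ideal Scherk graph corresponds to a radial solution of the sinh-Gordon equation, whose asymptotics were found by McCoy, Tracy and Wu~\cite{MTW}. We compare the gradient of an arbitrary solution with that of the radial one, by the maximum principle. This type of comparison goes back to Modica~\cite{Mo}, and radial models are used in this way, for other equations, in~\cite{ABM,EM}. The resulting estimate shows that a graph over a large disk can violate the second bound only if it is almost horizontal at the center. For such graphs we use the argument of Finn and Osserman, with Scherk graphs over quadrilaterals that are not symmetric.

\section{Vertical minimal multigraphs in $\Hy^2\times\R$}

\begin{definition}
A \emph{minimal multigraph} is a connected minimal surface $\Sigma$ immersed in $\Hy^2\times\R$ whose unit normal $N$ satisfies $\nu=\meta{N}{\partial_t}>0$. A \emph{Scherk graph} is a minimal graph over a convex geodesic quadrilateral, compact or ideal, with boundary values $+\infty$ and $-\infty$ on alternate sides.
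\end{definition}

A graph has $\nu=1/W$. Complete minimal multigraphs are graphs over domains bounded by complete geodesics~\cite{MR}, although we will not need this. We will use the following facts.
\begin{itemize}
\item Over a geodesic square, compact or ideal, there is a Scherk graph with prescribed signs, unique up to vertical translation~\cite{NR,CR}.
\item The Dirichlet problem on a geodesic disk, with data constant on each of finitely many arcs, has a unique solution~\cite[Section 3]{MRR}.
\item (General maximum principle~\cite[Section 2]{MRR}.) Let $U$ be a bounded domain whose boundary, minus a finite set $E$, consists of smooth arcs. If two minimal graphs on $U$ extend continuously to these arcs and $u_1\le u_2$ on $\partial U\setminus E$, then $u_1\le u_2$ in $U$.
\end{itemize}

Let $\Sigma$ be a minimal multigraph. Denote by $g$ its metric, by $P:\Sigma\to\Hy^2$ the projection, by $h$ the height, and by $A$ the shape operator, with eigenvalues $\pm k$, $k\ge0$. We will estimate
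\[
F=k/\nu=W\sqrt{|K_{ext}|}.
\]
The standard identities are $\nabla^2h=\nu A$ and
\begin{equation}\label{basic}
|\nabla h|^2=1-\nu^2,\qquad |\nabla\nu|^2=k^2(1-\nu^2),\qquad \Delta\nu=(1-\nu^2-2k^2)\nu .
\end{equation}

We recall the description of $\Sigma$ by the sinh-Gordon equation (cf.~\cite{HST}). Suppose $h$ is not constant. Since $h$ is harmonic, the points where $\nu=1$ are isolated. Away from them, write $\nu=\tanh\omega$ and use the local conformal coordinate $w=h+ih^*$. Then $g=\cosh^2\omega\,|dw|^2$, and \eqref{basic} gives
\begin{equation}\label{sg}
\Delta_0\omega=f(\omega),\qquad F=\frac{|\nabla_0\omega|}{f(\omega)},\qquad\text{where}\quad f(\omega)=\sinh\omega\cosh\omega .
\end{equation}
The subscript $0$ refers to $|dw|^2$. The map $P$ pulls the hyperbolic metric back to $g-dh^2=\sinh^2\omega\,dh^2+\cosh^2\omega\,dh^{*2}$. So, in the hyperboloid model of $\Hy^2$, there is an orthonormal frame $E_1,E_2$ along $P$ with
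\begin{equation}\label{frame}
\begin{aligned}
dP&=\sinh\omega\,dh\,E_1+\cosh\omega\,dh^*E_2,\\
dE_1&=\sinh\omega\,dh\,P+\alpha E_2,\\
dE_2&=\cosh\omega\,dh^*P-\alpha E_1,\qquad \alpha=\omega_h\,dh^*-\omega_{h^*}\,dh .
\end{aligned}
\end{equation}
Conversely, if $\omega>0$ solves the first equation in \eqref{sg}, then $g-dh^2$ has curvature $-1$. On a simply connected surface its developing map $P$ is unique up to isometry. The immersion $(P,h)$ has metric $g$, angle function $\tanh\omega$ and harmonic height, so it is a minimal multigraph.

\begin{lemma}\label{lem:F}
Where $k>0$ and $\nu<1$, let
\[
\mathcal L=\Delta_0+\frac{2f(\omega)}{|\nabla_0\omega|^2}\meta{\nabla_0\omega}{\nabla_0\,\cdot\,}.
\]
Then $\mathcal L\log F=F^2+F^{-2}-2\cosh2\omega$.
\end{lemma}

\begin{proof}
Put $q=\omega_w$, so that $q_{\bar w}=f/4$ and $|\nabla_0\omega|=2|q|$. We have
\[
\Delta_0\log|q|=\operatorname{Re}\,(f/q)_w=f'-f\operatorname{Re}\frac{q_w}{q^2},\qquad
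\meta{\nabla_0\omega}{\nabla_0\log|q|}=2|q|^2\operatorname{Re}\frac{q_w}{q^2}+\frac f2 .
\]
Hence $\mathcal L\log|\nabla_0\omega|=f'+F^{-2}$. For any function $\Theta$ of one variable,
\begin{equation}\label{chain}
\mathcal L\,\Theta(\omega)=f^2\Theta''F^2+3f\Theta' .
\end{equation}
Since $f'=\cosh2\omega$ and $(\log f)''=-f^{-2}$, this gives $\mathcal L\log f=-F^2+3f'$. The lemma follows by subtraction.
\end{proof}

\section{The ideal Scherk graph in $\Hy^2\times\R$}\label{sec:ideal}

By~\cite{MTW}, for $0<\gamma<1$ the equation
\begin{equation}\label{radial}
\Omega''+\Omega'/r=f(\Omega)
\end{equation}
has a smooth solution on $(0,\infty)$ which is asymptotic at infinity to $\frac2\pi\sin(\frac{\pi\gamma}2)K_0(r)$, with $K_0$ the modified Bessel function, and which satisfies
\[
e^{-\Omega(r)}\sim 2^{-3\gamma}\,\frac{\Gamma((1-\gamma)/2)}{\Gamma((1+\gamma)/2)}\,r^\gamma\qquad\text{as } r\to0 .
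\]
We take $\gamma=1/2$; this solution is interpreted as a vortex in~\cite{Du}. Since $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$, we get $e^{-2\Omega}\sim c_\infty r/2$ as $r\to0$, with $c_\infty$ as in \eqref{const}. At infinity, $\Omega$ and its derivatives are $O(e^{-r})$.

The maximum principle gives $\Omega>0$. So $r\Omega'$ is increasing. It is negative because $\Omega$ decays, and its limit at $0$ must be $-1/2$. Thus
\begin{equation}\label{flux}
0<-r\Omega'(r)<1/2 .
\end{equation}

For $z\in\C$, set $w=z^2/2$ and $\omega_\infty=\Omega(|w|)$. The function $\varphi=\omega_\infty+\log|z|$ is bounded near $0$ and solves $16\varphi_{z\bar z}=e^{2\varphi}-|z|^4e^{-2\varphi}$. Hence it is smooth on $\C$. In terms of $\varphi$,
\begin{equation}\label{zform}
g=\frac{(e^\varphi+|z|^2e^{-\varphi})^2}{4}|dz|^2,\quad
\nu=\frac{e^{2\varphi}-|z|^2}{e^{2\varphi}+|z|^2},\quad
F=\frac{4\,|1-2z\varphi_z|}{e^{2\varphi}-|z|^4e^{-2\varphi}} .
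\end{equation}
These are smooth at $z=0$, so we obtain a complete minimal multigraph $\Sigma_\infty$ parametrized by $\C$. We mark its data with the subscript $\infty$, and put $o=P_\infty(0)$. We have $4e^{-2\varphi(0)}=c_\infty$ and $\varphi=\varphi(0)+|z|^2/(4c_\infty)+O(|z|^4)$. Therefore
\begin{equation}\label{taylor}
F_\infty(z)=c_\infty-|z|^2+O(|z|^4).
\end{equation}

The next lemma is essentially known (cf.~\cite{HTTW,CR}). We include a proof because it will be used again.

\begin{lemma}\label{lem:ideal}
$\Sigma_\infty$ is a Scherk graph over an ideal square centered at $o$.
\end{lemma}

\begin{proof}
The sector $|\arg z|\le\pi/4$ corresponds to the half-plane $h\ge0$. Along its two boundary rays $\alpha=0$, so $P_\infty$ maps them onto two geodesic rays from $o$. These are orthogonal, since $P_\infty$ is conformal at $0$.

The curve $h^*=\text{const}$ projects to a curve of length $\int_0^\infty\sinh\omega_\infty\,dh$. This integral is finite, its tails are uniformly small, and it tends to $0$ as $|h^*|\to\infty$. So $P_\infty$ extends continuously to the rectangle $[0,\infty]\times[-\infty,\infty]$, with values in $\Hy^2\cup\partial_\infty\Hy^2$, and the sides $h^*=\pm\infty$ go to the endpoints of the two rays. By \eqref{frame}, the projections of the curves $h=c$ have speed tending to $1$ and curvature tending to $0$ as $c\to\infty$. Hence the side $h=\infty$ goes onto the geodesic joining those endpoints.

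Thus the boundary of the rectangle goes once around a triangle. In the interior $P_\infty$ is a local diffeomorphism. By degree theory, a point inside the triangle has exactly one preimage and a point outside has none. As $P_\infty$ is open, it maps the interior diffeomorphically onto the interior of the triangle. The rotation $z\mapsto iz$ preserves $\omega_\infty$ and changes the sign of $h$, which takes care of the other three sectors.
\end{proof}

Both $\nu_\infty$ and $F_\infty$ are smooth functions of $|z|^2$, and the first has negative derivative on $[0,\infty)$. So there is a smooth function $Y$ on $(0,1]$ such that
\[
F=Y(\nu)\quad\text{on }\Sigma_\infty .
\]
Explicitly, $Y(\tanh\Omega(r))=y(r)$, where $y=-\Omega'/f(\Omega)$.

\begin{lemma}\label{lem:Y}
We have $y'<0$. The function $Y$ is strictly increasing, with $Y(0^+)=1$ and $Y(1)=c_\infty$.
\end{lemma}

\begin{proof}
From \eqref{radial} we obtain
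\begin{align}
y'&=y^2\cosh2\Omega-y/r-1,\label{ric}\\
y''&=\bigl(2y\cosh2\Omega-1/r\bigr)y'+\bigl(1-4r^2\Omega'^2\bigr)y/r^2 .\label{ric2}
\end{align}
The last term in \eqref{ric2} is positive by \eqref{flux}. So if $y'(r_0)\ge0$, then $y'>0$ on $(r_0,\infty)$, and $y$ has a limit $L\in(0,\infty]$. If $L=\infty$, then $y'\ge y^2/2$ for large $r$, and $y$ blows up at a finite $r$, which is impossible. If $L<\infty$, then \eqref{ric} gives $L=1$. But then \eqref{ric2} gives $y''\ge y'>0$ for large $r$, so $y$ is unbounded, a contradiction.

Hence $y'<0$, and \eqref{ric} shows that $y\to1$ at infinity. Finally, $Y(1)=c_\infty$ by \eqref{taylor}.
\end{proof}

\section{A bound for the extrinsic curvature of complete graphs}

Let $\Sigma$ be any minimal multigraph. On the open set $\{k>0\}$ consider the smooth function and vector field
\[
Q=\log\frac{F}{Y(\nu)},\qquad X=\frac{2\nu}{k^2}\nabla\nu .
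\]

\begin{lemma}\label{lem:Q}
There is a continuous function $a$ on $(0,1]$, with $a(\nu)\ge4\nu$, such that
\begin{equation}\label{eqQ}
\Delta Q+\meta{X}{\nabla Q}=(e^{2Q}-1)\left(a(\nu)+\frac{1-\nu^2}{Y(\nu)^2}\,(1-e^{-2Q})\right).
\end{equation}
Where $Q>0$, we have $|X|\le2$ and the right-hand side is at least $\frac45\sinh^2Q$.
\end{lemma}

\begin{proof}
First assume $\nu<1$. Write $\log Y(\nu)=\Theta(\omega)$, and evaluate $y,y'$ at $r=\Omega^{-1}(\omega)$. Lemma~\ref{lem:F} and \eqref{chain} give
\begin{equation}\label{LQ}
\mathcal LQ=(1-f^2\Theta'')F^2+F^{-2}-2\cosh2\omega-3f\Theta' .
\end{equation}
This applies to $\Sigma_\infty$, where $Q=0$ and $\omega$ takes every positive value. So the right-hand side vanishes when $F$ is replaced by $y$. Using $f\Theta'=-y'/y^2$ and \eqref{ric}, we deduce
\[
(1-f^2\Theta'')\,y^2=\frac{1+2y/r-y'}{y^2}.
\]
Now put $F=ye^Q$ in \eqref{LQ} and subtract the vanishing expression. We get
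\[
\mathcal LQ=\frac{e^{2Q}-1}{y^2}\left(\frac{2y}{r}-y'+1-e^{-2Q}\right).
\]
Since $\cosh^{-2}\omega\,\mathcal L=\Delta+\meta{X}{\nabla\,\cdot\,}$, this is \eqref{eqQ} with
\[
a=\frac{2\tanh\Omega}{-r\Omega'}-\frac{y'}{y^2\cosh^2\Omega}.
\]
By \eqref{flux} and Lemma~\ref{lem:Y}, $a\ge4\nu$. As $r\to0$, the derivative $y'$ stays bounded, because $F_\infty$ is smooth in $|z|^2=2r$. So $a\to4$, and \eqref{eqQ} extends by continuity to the isolated points where $\nu=1$.

Suppose $Q>0$. Then $F>1$, so $|X|=2\sqrt{1-\nu^2}/F\le2$. Moreover $Y^2<5$ and $4\nu+(1-\nu^2)/5\ge1/5$. So the right-hand side of \eqref{eqQ} is at least $\frac15(e^{2Q}-1)(1-e^{-2Q})=\frac45\sinh^2Q$.
\end{proof}

The following local estimate uses a cutoff in the manner of Cheng and Yau~\cite{CY}. We have not tried to optimize the number $200$.

\begin{proposition}\label{prop:local}
Let $p$ be a point of a minimal multigraph $\Sigma$, and let $0<d\le\infty$. Assume that the closed intrinsic balls about $p$ of radius less than $d$ are compact. Then
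\[
F(p)\le Y(\nu(p))\left(1+\frac{200}{d}\right).
\]
\end{proposition}

\begin{proof}
We may assume $h$ is not constant. The smooth metric $\hat g=(1+\nu)^2g$ equals $e^{2\omega}|dw|^2$ where $\nu<1$. So its curvature is $-(1-e^{-4\omega})/4\in[-1/4,0]$. Fix $\ell<d$. Since $\hat g\ge g$, the exponential map of $\hat g$ at $p$ is defined on the closed ball of radius $\ell$, and it is a local diffeomorphism there. Pull everything back to this ball.

Let $s$ be the distance to the center and $\xi=1-s^2/\ell^2$. By Laplacian comparison, $s\hat\Delta s\le\frac s2\coth\frac s2\le1+\frac s2$. Hence
\[
|\hat\nabla\xi|\le2/\ell,\qquad-\hat\Delta\xi\le4/\ell^2+1/\ell .
\]
The function $\psi=F/Y(\nu)-1$ is continuous. Where it is positive it is smooth and equals $e^Q-1$. There Lemma~\ref{lem:Q} gives $\hat\Delta Q+2|\hat\nabla Q|\ge\frac15\sinh^2Q$. As $\sinh Q\ge\psi/2$, we obtain
\begin{equation}\label{psi}
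\hat\Delta\psi+2|\hat\nabla\psi|\ge\tfrac1{20}\,\psi^2(1+\psi).
\end{equation}

Suppose $\xi^2\psi$ has a positive maximum $M$. It is attained at an interior point, where $\xi\hat\nabla\psi=-2\psi\hat\nabla\xi$ and
\[
\xi^2\hat\Delta\psi\le\psi\bigl(6|\hat\nabla\xi|^2-2\xi\hat\Delta\xi\bigr)\le\psi\left(\frac{32}{\ell^2}+\frac2\ell\right),\qquad
2\xi^2|\hat\nabla\psi|\le\frac{8\psi}\ell .
\]
By \eqref{psi}, $M(1+M)\le\xi^2\psi(1+\psi)\le200/\ell+640/\ell^2$ at that point. So $M\le200/\ell$. In every case $\psi(p)\le200/\ell$, and we let $\ell\to d$.
\end{proof}

\begin{theorem}\label{main1}
Every complete minimal multigraph $\Sigma$ in $\Hy^2\times\R$ satisfies
\[
|K_{ext}|\le\nu^2\,Y(\nu)^2\le\frac{\Gamma(1/4)^8}{64\pi^4}\,\nu^2 .
\]
If the first inequality is an equality at one point, then $\Sigma$ is congruent to the ideal Scherk graph, and equality holds everywhere. The second inequality is strict unless $\nu=1$.
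\end{theorem}

\begin{proof}
Everything except the rigidity follows from Proposition~\ref{prop:local}, with $d=\infty$, and Lemma~\ref{lem:Y}.

Suppose the closed set $\{F=Y(\nu)\}$ is not empty. Near each of its points $Q\le0$, and the right-hand side of \eqref{eqQ} is a bounded function times $Q$. By the strong maximum principle the set is open, so $F=Y(\nu)$ on $\Sigma$.

On a small disk where $\nu<1$, put $\rho=\Omega^{-1}(\omega)$. The equality $F=Y(\nu)$ says that $|\nabla_0\rho|=1$. Then \eqref{sg} and \eqref{radial} give $\Delta_0\rho=1/\rho$. So the Hessian of $\rho^2/2$ is the identity, and $\rho=|w-w_0|$ for some $w_0$. Thus the disk is congruent to a piece of $\Sigma_\infty$. By analyticity, after an isometry $\Sigma$ is immersed into the properly embedded surface $\Sigma_\infty$. Since $\Sigma$ is complete and $\Sigma_\infty$ is simply connected, they coincide.
\end{proof}

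By Lemma~\ref{lem:ideal}, the bound in the main theorem of~\cite{ERR} is exactly $\nu^2Y(\nu)^2$, so Theorem~\ref{main1} contains that theorem. The entire graphs converging to $\Sigma_\infty$ in~\cite{ERR} show that the constant in \eqref{const} is the best one for entire graphs too. By the Gauss equation, the intrinsic curvature $K=K_{ext}-\nu^2$ satisfies the sharp bound $K\ge-(1+c_\infty^2)\nu^2$.

\section{A family of Scherk graphs over large quadrilaterals}

We keep the notation $w=h+ih^*=z^2/2$. The map $w$ sends each quadrant of the $z$-plane onto a half-plane $\pm h^*\ge0$. For $\tau=(\tau_1,\dots,\tau_4)$, let $S_\tau\subset\C$ be the set whose part in the $j$-th closed quadrant is $\{|h^*|\le\tau_j\}$. It is bounded by four hyperbola branches $C_1,\dots,C_4$, and its four ends are half-strips in the coordinate $w$. In this section
\[
\tau_j=T+\sigma_j,\qquad |\sigma_j|<1,
\]
with $T$ large. Norms on $S_\tau$ refer to $g_\infty$, and all estimates are uniform in $\sigma$.

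\begin{lemma}\label{lem:pert}
For $T$ large there is a unique bounded smooth function $v_\tau$ on $S_\tau$ such that $\omega_\tau=\omega_\infty+v_\tau$ solves $\Delta_0\omega=f(\omega)$ for $z\neq0$ and vanishes on $\partial S_\tau$. In the interior, $v_\tau<0$ and $\omega_\tau>0$. Moreover $v_\tau$ and its derivatives of order at most three with respect to $(\sigma,z)$ are $O(e^{-T})$ on $S_\tau$.
\end{lemma}

\begin{proof}
The equation for $v$ is
\begin{equation}\label{eqv}
\Delta_\infty v=\nu_\infty(\cosh2v-1)+\tfrac12(1+\nu_\infty^2)\sinh2v ,
\end{equation}
and it is regular at $z=0$. The derivative in $v$ of the right-hand side is at least $e^{-2|v|}$. The domains $(S_\tau,g_\infty)$ have uniformly bounded geometry: outside $|z|\le2$, the metric is $\cosh^2\omega_\infty|dw|^2$ with all derivatives of the factor bounded, and the boundary curves are straight lines in $w$. So bounded solutions obey the comparison principle. This gives uniqueness. Comparing $\omega_\tau$ with the solutions $\omega_\infty$ and $0$ gives the two signs, which are strict by the strong maximum principle.

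To prove existence, fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,-3]$, $\chi=1$ on $[0,\infty)$ and $0\le\chi'\le1/2$. In the $j$-th quadrant, keep $h$ and replace $|h^*|$ by $|h^*|+\sigma_j\chi(|h^*|-T)$. This defines a diffeomorphism from $S=S_{(T,T,T,T)}$ onto $S_\tau$. All its derivatives in $(\sigma,z)$, and those of its inverse, are bounded independently of $T$. Pull \eqref{eqv} back to $S$. The difference of its two sides, together with the boundary values of $v$, defines a smooth map
\[
\mathcal G:(-1,1)^4\times C^{4,1/2}(S)\longrightarrow C^{2,1/2}(S)\times C^{4,1/2}(\partial S).
\]
It satisfies $\mathcal G(\sigma,0)=0$, and its derivatives on $\{\|v\|\le1\}$ are bounded independently of $T$.

The linearization in $v$ at $v=0$ is the Dirichlet problem for $\Delta_\infty-(1+\nu_\infty^2)$. Constants are barriers for this operator. By exhaustion and the Schauder estimates it is invertible, with inverse bounded independently of $T$ and $\sigma$. So, for $\beta$ in a ball of fixed radius, the inverse function theorem solves $\mathcal G(\sigma,v)=(0,\beta)$ by a smooth map $v=\mathcal V(\sigma,\beta)$. The derivatives of $\mathcal V$ are bounded independently of $T$, and $\mathcal V(\sigma,0)=0$.

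Our boundary data are $\beta_\sigma=-\Omega\bigl((h^2+\tau_j^2)^{1/2}\bigr)$ on $C_j$. This function and all its derivatives in $(\sigma,h)$ are $O(e^{-T})$. Hence $\mathcal V(\sigma,\beta_\sigma)$ and its $\sigma$-derivatives are $O(e^{-T})$ in $C^{4,1/2}(S)$, as desired.
\end{proof}

Formulas \eqref{zform}, with $\varphi+v_\tau$ in place of $\varphi$, define a minimal multigraph $\Sigma_\tau=(P_\tau,h)$ on the interior of $S_\tau$. We normalize it so that $P_\tau(0)=o$ and $dP_\tau(0)$ is a positive multiple of $dP_\infty(0)$. By Lemma~\ref{lem:pert}, as $T\to\infty$,
\begin{equation}\label{conv}
P_\tau\to P_\infty,\qquad F_\tau\to F_\infty\qquad\text{in $C^2$ as functions of }(\sigma,z),
\end{equation}
for $z$ in any compact set. The system \eqref{frame} is regular up to $\partial S_\tau$. On $C_j$ we have $\omega_\tau=0$ and $dh^*=0$, so $P_\tau(C_j)$ is a single point $V_j(\tau)$. Define
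\[
d_j(\tau,z)=\operatorname{dist}_{\Hy^2}\bigl(P_\tau(z),V_j(\tau)\bigr).
\]

By uniqueness, the rotation $z\mapsto iz$, combined with the corresponding cyclic permutation of the $\tau_j$, preserves $v_\tau$. So it preserves $F_\tau$, permutes the $d_j$ cyclically, and rotates $P_\tau$ by $\pi/2$ about $o$.

\begin{lemma}\label{lem:vertices}
For $T$ large, $\Sigma_\tau$ is a Scherk graph over the quadrilateral $V_1V_2V_3V_4$. There are smooth functions $b_j(z)$, with a common value $b$ at $z=0$, such that
\[
d_j(\tau,z)-\tau_j\to b_j(z)\qquad\text{as }T\to\infty,
\]
in $C^2$ as functions of $(\sigma,z)$, for $|z|\le1$.
\end{lemma}

\begin{proof}
Parametrize the ray $h=0$ of the $j$-th quadrant by $s=|h^*|\in[1,\tau_j]$, and let $U=e^{-s}(P_\tau,E_1,E_2)$ along it. By \eqref{frame},
\[
U'=U(\mathcal M+\mathcal E),
\]
where $\mathcal M(s)$ is the matrix of the same system for $\Sigma_\infty$. By Lemma~\ref{lem:pert}, $\mathcal E$ is $O(e^{-T})$ in $C^2$ as a function of $(\sigma,s)$, and so is $U-U_\infty$ at $s=1$ as a function of $\sigma$.

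Along this ray $\alpha$ vanishes for $\Sigma_\infty$. So $\mathcal M$ is symmetric, with eigenvalues $-1$ and $-1\pm\cosh\Omega(s)$. Since $\cosh\Omega-1$ is integrable on $[1,\infty)$, the forward propagator of $\mathcal M$ is uniformly bounded. Apply variation of constants and Gronwall's inequality to the system and to its $\sigma$-derivatives. The interval has length at most $T$, so $U-U_\infty$ is $O(T^3e^{-T})$ in $C^2$ as a function of $(\sigma,s)$.

The curve $P_\infty(s)$ is a geodesic with speed $\cosh\Omega(s)$, and $\cosh\Omega-1$ is $O(e^{-2s})$ together with its derivatives. So $e^{-s}P_\infty(s)$ tends to a nonzero null vector $n_j$, and its first two derivatives tend to zero. This vector represents the $j$-th vertex of the ideal square. Evaluating at $s=\tau_j$, we get
\[
e^{-\tau_j}V_j(\tau)\to n_j\qquad\text{in $C^2$ as a function of }\sigma .
\]
Put $m=-\meta{P_\tau(z)}{e^{-\tau_j}V_j}$, using the Lorentz product. Then $\cosh d_j=e^{\tau_j}m$, so
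\[
d_j-\tau_j=\log\bigl(m+\sqrt{m^2-e^{-2\tau_j}}\bigr).
\]
With \eqref{conv}, this proves the convergence for $b_j=\log\bigl(-2\meta{P_\infty}{n_j}\bigr)$. The numbers $b_j(0)$ agree by symmetry.

The points $V_j$ converge to the vertices of the ideal square, so for large $T$ they form a convex quadrilateral, in this order. Along the ends of $S_\tau$, the function $\omega_\tau$ decays exponentially because $0\le\omega_\tau\le\omega_\infty$, and so does its gradient by the Schauder estimates. Compactify $S_\tau$ by adding a segment $h=\pm\infty$ at each end. As in Lemma~\ref{lem:ideal}, $P_\tau$ extends continuously and maps these segments onto the geodesic sides $V_jV_{j+1}$. The same degree argument shows that $P_\tau$ is a diffeomorphism from the interior of $S_\tau$ onto the interior of the quadrilateral. The height tends to $+\infty$ and $-\infty$ on alternate sides.
\end{proof}

At a point of a multigraph where $k>0$, choose a positive orthonormal frame $(e_1,e_2,N)$ with $Ae_1=ke_1$. We call
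\[
\zeta=\meta{\partial_t}{e_1}+i\meta{\partial_t}{e_2}
\]
the \emph{tilt}. It is defined up to sign, and $|\zeta|^2=1-\nu^2$. Suppose two multigraphs have the same tilt and the same $F$ at two given points. Then some isometry preserving $\partial_t$ takes one point and frame to the other, and it brings the surfaces into contact of order at least two.

Let $D_R$ be a geodesic square centered at $o$ with vertices at distance $R$ from $o$. Recall that $c_R$ is the value of $k$ at the center of the Scherk graph over $D_R$.

\begin{proposition}\label{prop:family}
There exist $R_1,\varepsilon_1>0$ and a continuous function $G(R,\zeta)$, defined for $R\ge R_1$ and $|\zeta|<\varepsilon_1$, with the following properties.
\begin{enumerate}
\item For each $(R,\zeta)$ there is a Scherk graph with a point $q$ at which the tilt is $\zeta$ and $F=G(R,\zeta)$. All four vertices of its domain are at distance $R$ from $P(q)$.
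\item $G(R,\zeta)\le G(R,0)=c_R$.
\item $c_R>c_\infty$, and $c_R=c_\infty+O(e^{-R})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The principal frame of $\Sigma_\tau$ is given by the eigenvectors of $\nabla^2h=\nu A$. Near $z=0$ we can therefore choose it so that the tilt $\zeta_\tau(z)$ converges to $\zeta_\infty(z)$ in $C^1$ as a function of $(\sigma,z)$. We have $\zeta_\tau(0)=0$, and $d\zeta_\infty(0)$ is invertible because $\nabla^2h$ is nondegenerate there. Using \eqref{taylor}, fix $\delta\in(0,1)$ such that, on the disk $|z|\le\delta$, the Hessian of $F_\infty$ is negative definite, $\zeta_\infty$ is an embedding, and $|b_j-b|\le1/4$.

Given a large $R$, take $T=R-b$. By Lemma~\ref{lem:vertices}, the four equations $d_j(\tau,z)=R$ have the form
\[
\sigma_j=b-b_j(z)+\eta_j(R,\sigma,z),
\]
where $\eta_j\to0$ in $C^2$ as a function of $(\sigma,z)$ when $R\to\infty$. By the contraction principle, for $|z|\le\delta$ they have a unique solution $\sigma\in[-\frac12,\frac12]^4$. Call $\tau(R,z)$ the corresponding value of $\tau$. By the implicit function theorem it is continuous in $(R,z)$, and $\sigma_j\to b-b_j$ in $C^2$ as a function of $z$. Put
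\[
G_R(z)=F_{\tau(R,z)}(z),\qquad Z_R(z)=\zeta_{\tau(R,z)}(z).
\]
By \eqref{conv} and the chain rule, $G_R\to F_\infty$ in $C^2$. Likewise $Z_R\to\zeta_\infty$ in $C^1$. So for $R\ge R_1$, with $R_1$ large, $G_R$ is concave on $|z|\le\delta$, and $Z_R$ is an embedding whose image contains a fixed disk $|\zeta|<\varepsilon_1$. The function $G(R,\zeta)=G_R(Z_R^{-1}(\zeta))$ is continuous and satisfies (1).

By symmetry and the uniqueness of $\sigma$, the vector $\tau(R,iz)$ is the cyclic permutation of $\tau(R,z)$. Hence $G_R(iz)=G_R(z)$. So $0$ is a critical point of the concave function $G_R$, and therefore its maximum. Moreover $\tau(R,0)$ has four equal entries. The corresponding quadrilateral is then a square centered at $o$ with vertices at distance $R$, and $G_R(0)=c_R$. This proves (2).

Finally, \eqref{zform} gives $c_R=c_\infty\exp\bigl(-2v_{\tau(R,0)}(0)\bigr)$. So (3) follows from Lemma~\ref{lem:pert}.
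\end{proof}

\section{A bound for the extrinsic curvature over large disks}

Let $B_R\subset\Hy^2$ be the open geodesic disk of radius $R$ centered at $o$. The following argument is due to Finn and Osserman~\cite{FO}; see also~\cite{ERR}.

\begin{lemma}\label{lem:FO}
Let $u$ be a minimal graph on $B_R$, and let $\tilde u$ be a Scherk graph on a quadrilateral $D$ with vertices in $\overline{B_R}$. Then $u$ and $\tilde u$ do not have contact of order at least two at any point of $D$.
\end{lemma}

\begin{proof}
The difference $u-\tilde u$ is not constant, and it solves a linear elliptic equation without zeroth order term. If it vanishes to order at least three at a point, then a neighborhood of that point splits into at least six sectors of alternating sign. Two positive sectors cannot lie in the same component of $\{u>\tilde u\}$. Otherwise a Jordan curve in $D$ on which $u\ge\tilde u$ would enclose a negative sector, against the maximum principle. So $\{u>\tilde u\}$ has at least three components.

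The open sides of $D$ lie in $B_R$, where $u$ is continuous. So each of the two sides where $\tilde u=-\infty$ is adjacent to just one component, and the other two sides are adjacent to none. Hence some component $U$ has its boundary in the union of $\{u=\tilde u\}$ and the four vertices. Let $\varepsilon>0$ be a small regular value of $u-\tilde u$. The general maximum principle, applied on a component of $U\cap\{u>\tilde u+\varepsilon\}$, gives a contradiction.
\end{proof}

\begin{theorem}\label{main2}
There exists $R_0>0$ such that, for every $R\ge R_0$ and every minimal graph $u:B_R\to\R$,
\[
\bigl(1+|\nabla u(o)|^2\bigr)\,|K_{ext}(o)|<c_R^2 .
\]
For each such $R$ the bound is optimal, even among graphs with $\nabla u(o)=0$.
\end{theorem}

\begin{proof}
Since $G(R_1,0)>c_\infty$, we can fix $\varepsilon\in(0,\varepsilon_1)$ such that $G(R_1,\zeta)>c_\infty+\varepsilon$ whenever $|\zeta|<\varepsilon$.

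Let $R\ge R_1$, let $p$ be the point of the graph above $o$, and suppose $F(p)\ge c_R$. Proposition~\ref{prop:local} applies with $d=R$, so
\[
c_\infty<c_R\le F(p)\le Y(\nu(p))\left(1+\frac{200}R\right).
\]
The function $Y$ is strictly increasing and $Y(1)=c_\infty$. So there is $R_0\ge R_1$, independent of $u$, such that for $R\ge R_0$ these inequalities force $F(p)<c_\infty+\varepsilon$ and $1-\nu(p)^2<\varepsilon^2$. The tilt $\zeta$ at $p$ then satisfies $|\zeta|<\varepsilon$. By Proposition~\ref{prop:family},
\[
G(R,\zeta)\le c_R\le F(p)<G(R_1,\zeta).
\]
Hence $G(R',\zeta)=F(p)$ for some $R'\in(R_1,R]$. Move the corresponding Scherk graph so that it has contact of order at least two with the graph of $u$ at $p$. Its vertices are then at distance $R'\le R$ from $o$, which contradicts Lemma~\ref{lem:FO}. This proves the estimate.

It remains to prove optimality. Take all the squares $D_R$ with the same diagonals. Let $u_R$ be the Scherk graph over $D_R$ that vanishes on the diagonals, with the same choice of signs for every $R$. Let $u^n$ be the minimal graph on $B_R$ with boundary values $\pm n$ on the four arcs between the vertices of $D_R$, the signs agreeing with those of $u_R$. By uniqueness $u^n$ is odd under reflection in each diagonal. So it vanishes on the diagonals, and $\nabla u^n(o)=0$.

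Let $\Lambda$ be a sector of $B_R$ bounded by two half-diagonals and an arc on which $u^n=n$. Let $\varrho$ be the signed distance to the geodesic through the endpoints of this arc, negative at $o$. The function $\log\tanh(\varrho/2)$ is a negative solution of the minimal graph equation on $\{\varrho>0\}$, and it tends to $-\infty$ as $\varrho\to0$. By the general maximum principle,
\[
u^n\ge n+\log\tanh(\varrho/2)\qquad\text{on }\Lambda\cap\{\varrho>0\}.
\]
Given $R'>R$, choose $\varrho_0>0$ so small that the closure of $U=\Lambda\cap\{\varrho<\varrho_0\}$ lies in the interior of $D_{R'}$. Then $u_{R'}$ is bounded on $\overline U$. So, for large $n$, we have $u^n\ge u_{R'}$ on $\partial U$ minus two points, and hence on $U$.

Both functions vanish to second order at $o$. The second derivative of $u_{R'}$ at $o$ along the bisector of $\Lambda$ is $c_{R'}$. Therefore the graph of $u^n$ has $k\ge c_{R'}$ above $o$. Finally $c_{R'}=G(R',0)\to c_R$ as $R'\to R$, which completes the proof.
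\end{proof}

\begin{thebibliography}{HTTW}

\bibitem[ABM]{ABM} V. Agostiniani, S. Borghini and L. Mazzieri, {\it On the Serrin problem for ring-shaped domains}, arXiv:2109.11255.

\bibitem[CY]{CY} S.Y. Cheng and S.T. Yau, {\it Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math., 28, 333--354 (1975).

\bibitem[CR]{CR} P. Collin and H. Rosenberg, {\it Construction of harmonic diffeomorphisms and minimal graphs}, Ann. of Math., 172, 1879--1906 (2010).

\bibitem[Du]{Du} M. Dunajski, {\it Abelian vortices from sinh-Gordon and Tzitzeica equations}, arXiv:1201.0105.

\bibitem[EM]{EM} J.M. Espinar and D.A. Mar\'in, {\it Extremal domains in $\mathbb S^2$: geometric and analytic methods}, arXiv:2410.23777.

\bibitem[ERR]{ERR} J.M. Espinar, M.M. Rodr\'iguez and H. Rosenberg, {\it The extrinsic curvature of entire minimal graphs in $\Hy^2\times\R$}, arXiv:0903.1371.

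\bibitem[FO]{FO} R. Finn and R. Osserman, {\it On the Gauss curvature of non-parametric minimal surfaces}, J. Analyse Math., 12, 351--364 (1964).

\bibitem[HTTW]{HTTW} Z.-C. Han, L.-F. Tam, A. Treibergs and T. Wan, {\it Harmonic maps from the complex plane into surfaces with nonpositive curvature}, Comm. Anal. Geom., 3, 85--114 (1995).

\bibitem[HST]{HST} L. Hauswirth, R. Sa Earp and E. Toubiana, {\it Associate and conjugate minimal immersions in $M\times\R$}, Tohoku Math. J., 60, 267--286 (2008).

\bibitem[He]{He} E. Heinz, {\it \"Uber die L\"osungen der Minimalfl\"achengleichung}, Nachr. Akad. Wiss. G\"ottingen, Math.-Phys. Kl., 51--56 (1952).

\bibitem[Ho]{Ho} E. Hopf, {\it On an inequality for minimal surfaces $z=z(x,y)$}, J. Rat. Mech. Anal., 2, 519--522 (1953).

\bibitem[Ka]{Ka} D. Kalaj, {\it Gaussian curvature of minimal graphs in $M\times\R$}, arXiv:2207.04769.

\bibitem[KM]{KM} D. Kalaj and P. Melentijevi\'c, {\it Gaussian curvature conjecture for minimal graphs}, arXiv:2111.14687.

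\bibitem[KZ]{KZ} D. Kalaj and J.-F. Zhu, {\it The Nitsche--Hopf conjecture for minimal graphs}, arXiv:2605.10140.

\bibitem[MR]{MR} J.M. Manzano and M.M. Rodr\'iguez, {\it On complete constant mean curvature vertical multigraphs in $\mathbb E(\kappa,\tau)$}, arXiv:1206.1578.

\bibitem[MRR]{MRR} L. Mazet, M.M. Rodr\'iguez and H. Rosenberg, {\it The Dirichlet problem for the minimal surface equation, with possible infinite boundary data, over domains in a Riemannian surface}, arXiv:0806.0498.

\bibitem[MTW]{MTW} B.M. McCoy, C.A. Tracy and T.T. Wu, {\it Painlev\'e functions of the third kind}, J. Math. Phys., 18, 1058--1092 (1977).

\bibitem[Mo]{Mo} L. Modica, {\it A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math., 38, 679--684 (1985).

\bibitem[NR]{NR} B. Nelli and H. Rosenberg, {\it Minimal surfaces in $\Hy^2\times\R$}, Bull. Braz. Math. Soc., 33, 263--292 (2002).

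\bibitem[RST]{RST} H. Rosenberg, R. Souam and E. Toubiana, {\it General curvature estimates for stable $H$-surfaces in 3-manifolds and applications}, J. Differential Geom., 84, 623--648 (2010).

\end{thebibliography}
\end{document}
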